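\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Y}{\mathsf Y}
\newcommand{\Lp}[1]{\mathrm L^{#1}}
\newcommand{\Lloc}[1]{\mathrm L^{#1}_{\rm loc}}
\newcommand{\gr}[2]{[\![#1]\!]_{#2}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\step}[1]{\par\smallskip\noindent$\bullet$ \emph{#1}.}

\title[Initial traces and uniqueness for a nonlinear kinetic equation]{Initial traces and uniqueness with measure data\\ for a nonlinear kinetic Fokker-Planck equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the nonnegative, locally bounded weak solutions of $\partial_tf+v\cdot\nabla_xf=\Delta_vf^m$ in the whole phase space for $0<|m-1|<1/d$, with no condition at infinity or at the initial time. Every solution has a Radon measure as initial trace, and this measure determines the solution. All measures occur in the fast diffusion case. In the porous medium case, the traces are characterized by a growth condition, which gives the existence time up to a constant factor. In particular, the self-similar solution found by Brigati, Carlier and Dolbeault is the only solution which starts from a Dirac mass. The range of exponents is optimal: outside of it, there is no fundamental solution. The potential theory on which uniqueness rests for nonlinear diffusions is not available at kinetic level. We replace it by a blow-up argument at scales selected by the initial measure, and by a characterization of the equality case in Kato's inequality.
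\end{abstract}

\maketitle

\section{Introduction and main results}\label{Sec:Intro}

A nonnegative solution of the heat equation in a strip has a measure as initial trace, and is determined by it. This theorem of D.V.~Widder~\cite{Wid} was extended to Kolmogorov's equation by S.~Polidoro in~\cite{Pol}. Its nonlinear counterpart is a cornerstone of the theory of the porous medium and fast diffusion equations. It consists of the trace theorem of D.G.~Aronson and L.A.~Caffarelli~\cite{AC}, the existence results under optimal conditions of~\cite{BCP,HP}, and the uniqueness theorems of M.~Pierre~\cite{Pie} and of B.E.J.~Dahlberg and C.E.~Kenig~\cite{DK1,DK2}. See~\cite{Vaz} for an account. The purpose of this paper is to establish the three parts of this theory for the nonlinear kinetic equation studied by G.~Brigati, G.~Carlier and J.~Dolbeault in~\cite{BCD}.

\medskip Let $d\ge1$, $z=(x,v)\in\R^d\times\R^d$ and $S_T:=(0,T)\times\R^{2d}$. The equation is
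\begin{equation}\label{Eqn}
\Y f=\Delta_vf^m\,,\quad\mbox{where}\quad\Y:=\partial_t+v\cdot\nabla_x\,,
\end{equation}
and the range of exponents is
\begin{equation}\label{Range}
m\in(m_1,1)\cup(1,m_2)\,,\quad m_1:=1-\frac1d\,,\quad m_2:=1+\frac1d\,.
\end{equation}
With $\alpha:=d\,(m-1)$, this means $0<|\alpha|<1$. We shall use the exponents
\[
\sigma:=\frac{2\,d}{1+\alpha}\,,\quad\beta:=\frac{2\,\alpha}{1+\alpha}\,,\quad p:=\frac{1-\alpha}{m-1}\,,\quad q:=\frac{2\,(1+\alpha)}{m-1}=2\,d+\frac2{m-1}\,.
\]
Notice that $\beta=(m-1)\,\sigma<1$. It is observed in~\cite{BCD} that, for any $\gamma\in\R$, the function
\begin{equation}\label{Pressure}
\mathsf P=\gamma\,t^{-\beta}+\frac{1+A}{2\,(1-A)\,t}\,\big(|v-\xi|^2+A\,|\xi|^2\big)\,,\quad\xi:=\frac x{(1-A)\,t}\,,\quad A:=\frac{1-\alpha}{3+\alpha}\,,
\end{equation}
solves the pressure equation $\Y\mathsf P=(1-m)\,\mathsf P\,\Delta_v\mathsf P-|\nabla_v\mathsf P|^2$. For a suitable $\gamma$,
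\begin{equation}\label{fstar}
f_\star:=\big(\tfrac{1-m}m\,\mathsf P\big)_+^{1/(m-1)}
\end{equation}
is a \emph{fundamental solution} of~\eqref{Eqn}: it has unit mass and tends to the Dirac mass $\boldsymbol\delta$ as $t\to0$. Is it the only one? Which other measures can be prescribed, and do they account for all nonnegative solutions?

A \emph{solution} in an open set $\Omega\subset\R^{1+2d}$ is a function $f\ge0$ which solves~\eqref{Eqn} in the sense of distributions and satisfies
\begin{equation}\label{Class}
f\in\Lloc\infty(\Omega)\,,\quad\nabla_vf\,,\;\nabla_vf^m\in\Lloc2(\Omega)\,.
\end{equation}
If $\Omega=S_T$, nothing is assumed as $t\to0$ or as $|z|\to+\infty$. We shall see that $f$ is then continuous in $t$ with values in $\Lloc1(\R^{2d})$. A nonnegative Radon measure $\mu$ is the \emph{initial trace} of $f$ if $f(t)\to\mu$ vaguely as $t\to0$, \emph{i.e.}, against continuous functions with compact support. If $f^m\in\Lloc1\big([0,T)\times\R^{2d}\big)$, we then have
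\begin{equation}\label{Weak}
\int\phi(0,\cdot)\,d\mu+\iint\big(f\,\Y\phi+f^m\,\Delta_v\phi\big)\,dz\,dt=0\quad\forall\,\phi\in\mathcal C_c^\infty\big([0,T)\times\R^{2d}\big)\,.
\end{equation}
We denote by $B^\tau_R(z)$ the closed balls of the norm $|z|_\tau:=\big(|x|^2/\tau^2+|v|^2\big)^{1/2}$, and omit $\tau$ if $\tau=1$ and $z$ if $z=0$. If $m>1$, the growth of $\mu$ at infinity is measured by
\[
\gr\mu T:=\limsup_{R\to+\infty}\,T^p\,R^{-q}\,\mu\big(B_R^T\big)\,.
\]
Our main result is that solutions and admissible measures are in one-to-one correspondence.

\begin{theorem}\label{Thm:Main} Let $d\ge1$, $T\in(0,+\infty]$ and assume~\eqref{Range}.
\begin{enumerate}
\item[(i)] Every solution in $S_T$ has an initial trace $\mu$. Moreover, $f^m$ is locally integrable up to $t=0$ and~\eqref{Weak} holds.
\item[(ii)] Two solutions in $S_T$ with the same initial trace coincide.
\item[(iii)] If $m<1$, every nonnegative Radon measure is the trace of a solution in $S_\infty$.
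\item[(iv)] If $m>1$, there are positive constants $c_\star$ and $C_\star$, depending only on $d$ and~$m$, with the following property. For finite $T$, a nonnegative Radon measure $\mu$ is the trace of a solution in $S_T$ if $\gr\mu T<c_\star$, and only if $\gr\mu T\le C_\star$. It is the trace of a solution in $S_\infty$ if and only if $\mu(B_R)=o(R^q)$ as $R\to+\infty$.
\end{enumerate}
\end{theorem}
\noindent Since $\gr\mu{sT}\le s^p\,\gr\mu T$ for $s\le1$, (iv) determines the maximal existence time up to a factor which depends only on $d$ and $m$. The simplest case of (ii) already seems new.

\begin{corollary}\label{Cor:Dirac} Under Condition~\eqref{Range}, $f_\star$ is the only solution with initial trace $\boldsymbol\delta$.\end{corollary}

In~\cite{BCD}, the range~\eqref{Range} arises from the integrability of an explicit profile. It is in fact dictated by the equation.

\begin{theorem}\label{Thm:Sharp} Let $m>0$ with $|m-1|\ge1/d$. Assume that $f\ge0$ and $f^m$ belong to $\Lloc1\big([0,T)\times\R^{2d}\big)$ and that~\eqref{Weak} holds for a nonnegative Radon measure $\mu$. Then $\mu$ has no atom. If $m>m_2$, there is such a function $f$ with $\mu=0$ which is continuous in $S_\infty$ and not identically zero.\end{theorem}
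\noindent Thus, for $m>m_2$, the Cauchy problem~\eqref{Weak} loses both existence and uniqueness. Nothing of this kind happens for the porous medium equation without transport.

\medskip The core of the paper is Theorem~\ref{Thm:Main}~(ii). The proof of~\cite{Pie} relies on the monotonicity in time of the Newtonian potential of the solution, and on a duality estimate obtained by multiplying the adjoint equation by a Laplacian. Neither is available here, because $\Delta_v$ does not commute with $\Y$. The $\Lp1$-contraction is not enough either: if $f$ and $g$ have the same trace, we only know that $f(t)-g(t)$ tends to $0$ weakly. We therefore introduce two nonnegative measures,
\[
\nu:=\lim_{t\to0}|f(t)-g(t)|\quad\mbox{and}\quad\kappa:=\Delta_v|f^m-g^m|-\Y|f-g|\,.
\]
The first one is the obstruction to uniqueness. The second one is the dissipation in the $\Lp1$-contraction. It is locally finite up to $t=0$, hence small in thin initial layers. Equation~\eqref{Eqn} has a two-parameter group of scalings, and a covering argument shows that, at any small time scale and at most points, the remaining parameter can be tuned so that the rescaled trace is neither too small nor too large. If $\nu\neq0$, a blow-up produces two global solutions with the same trace, for which $\nu\neq0$ and $\kappa=0$. This is impossible, because two global solutions with $\kappa=0$ are ordered.

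From a physical point of view, a cloud of particles released at one point of the phase space has, at time $t$, velocities in a ball of radius proportional to $t^{(1-\alpha)/(2+2\alpha)}$. Condition~\eqref{Range} says that the exponent is positive. The cloud starts from a single velocity, which allows us to keep track of the initial datum, and it eventually reaches all velocities, which forces any two clouds to interact.

Local estimates and the case $\kappa=0$ are studied in Section~\ref{Sec:Local}. Section~\ref{Sec:Traces} is devoted to traces and existence, and Section~\ref{Sec:Uniqueness} to uniqueness. Some consequences and the proof of Theorem~\ref{Thm:Sharp} are collected in Section~\ref{Sec:Further}.

\medskip Let us review what is known. In~\cite{BCD}, the Cauchy problem is solved for data lying between two Barenblatt-Pattle profiles. For the equation with friction, existence and uniqueness are proved in~\cite{BDM} for data in $\Lp1\cap\Lp\infty$ with finite moments, a variational scheme is studied in~\cite{BCDQ}, and conditional rates of convergence are obtained in~\cite{CKS}. For $m_1\le m<1$,~\cite{HWZ} covers data in $\Lp1\cap\Lp2$ and proves a Kato inequality for renormalized solutions. To our knowledge, there is no previous result on initial traces, on uniqueness for singular measures, or on optimal growth at infinity. The gradient conditions in~\eqref{Class} are local versions of estimates satisfied by the solutions built in~\cite{BDM,HWZ}. We do not know whether~\eqref{Class} holds for every nonnegative distributional solution.

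Several tools are borrowed from the parabolic theory. Intrinsic cylinders and Barenblatt barriers are used as in~\cite{DiB}; see~\cite{DNZ} for intrinsic scaling in kinetic equations of $p$-Laplace type. The selection of points in Lemma~\ref{Lem:Plateau} is a doubling argument in the spirit of~\cite{PQS}, and the test function of Proposition~\ref{Prop:Rigidity} is a kinetic variant of the barriers of~\cite{KS}. The estimates of Section~\ref{Sec:Traces} are modelled on~\cite{AC,BCP,DK1,HP}, and the case $m\le m_1$ of Theorem~\ref{Thm:Sharp} on~\cite{BF}. Strict $\Lp1$-contraction and rescaling are classical tools for large time asymptotics: see~\cite{OR,KV} and~\cite[Chapter~18]{Vaz}. What we believe to be new in the method is their use at the initial time, at typical points of an arbitrary measure.

\section{Scalings, compactness, positivity and rigidity}\label{Sec:Local}

Until Section~\ref{Sec:Sharp}, we assume~\eqref{Range}. In particular, $0<m<2$. Inequalities between functions hold almost everywhere. The letters $c$ and $C$ denote positive constants, which are called \emph{universal} if they depend only on $d$ and $m$.

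\subsection{Scalings and cut-off functions}

Given $\zeta_0=(t_0,x_0,v_0)$, a \emph{height} $\lambda>0$ and a \emph{duration} $\tau>0$, we define the \emph{radius} $V$ and the \emph{mass} $N$ by
\begin{equation}\label{Scales}
V:=\sqrt{\lambda^{m-1}\,\tau}\,,\quad N:=\lambda\,(\tau\,V^2)^d=\lambda^{1+\alpha}\,\tau^{2d}=\tau^{-p}\,V^q\,.
\end{equation}
For a given $\tau$, each of $\lambda$, $V$, $N$ determines the other two. If $f$ is a solution, so is
\begin{equation}\label{Rescale}
\lambda^{-1}f\circ\Theta\,,\quad\Theta(t,x,v):=\big(t_0+\tau\,t,\;x_0+\tau\,t\,v_0+\tau\,V\,x,\;v_0+V\,v\big)\,.
\end{equation}
These transformations form a group, in which heights, durations and masses multiply. If $t_0=0$ and $f$ has trace $\mu$, the trace of the rescaled solution gives the mass $N^{-1}\mu\big(B^\tau_{LV}(z_0)\big)$ to $B_L$.

Let $Q_r:=\{-r^2<t<0\,,\,|x|<r^3,\,|v|<r\}$ and $Q(\zeta_0;\lambda,\tau):=\Theta(Q_1)$, so that $\Theta(Q_{1/2})=Q(\zeta_0;\lambda,\tau/4)$. We say that $Q(\zeta_0;\lambda,\tau)$ is a \emph{plateau} of $f$, of mass $N$, if $f\ge\lambda$ on it. The integral of $f$ on each time slice of a plateau is at least $c\,N$. We say that $\zeta$ is a \emph{Lebesgue point} of $f$ if the average of $|f-f(\zeta)|$ on $Q(\zeta;\lambda,\tau)$ tends to~$0$ as $\tau\to0$. This does not depend on $\lambda$, and holds for almost every $\zeta$ by the differentiation theorem for kinetic cylinders~\cite[Section~10]{IS}.

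Let $\Phi:=f_\star(1,\cdot)$. The self-similar solution of mass $N$ is
\[
F_N(t,x,v)=\lambda\,\Phi\Big(\frac x{t\,V},\frac vV\Big)\,,\quad\lambda=\big(N\,t^{-2d}\big)^\frac1{1+\alpha}\,,\quad V=N^\frac1q\,t^\frac{1-\alpha}{2+2\alpha}\,.
\]
As $\Phi$ is continuous and positive at the origin, we have
\begin{equation}\label{Lower}
F_N(t,z)\ge c\,\lambda\quad\mbox{if}\quad|z|_t\le c\,V\,.
\end{equation}
Moreover $F_N\le C\,\lambda$. For $t\le1$, $F_N(t,\cdot)$ is supported in $B_{CV}$ if $m>1$, and bounded by $C\,(t/|z|^2)^{1/(1-m)}$ if $m<1$. Hence there is a universal $N_0>0$ such that
\begin{equation}\label{Small}
F_{N_0}\le1\quad\mbox{on}\quad\big\{0<t<1\,,\;|z|\ge\tfrac12\big\}\cup\big\{\tfrac12<t<1\big\}\,.
\end{equation}

Let $\psi$ be a smooth function with $\mathbf 1_{B_1}\le\psi\le\mathbf 1_{B_2}$. If $m<1$, we replace it by a large power of itself so that $|D^2\psi|\le C\,\psi^m$. Then $\psi_R(t,x,v):=\psi\big((x-t\,v)/R,v/R\big)$ satisfies
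\begin{equation}\label{Cutoff}
\Y\psi_R=0\,,\quad|\Delta_v\psi_R|\le C\,(1+t)^2\,R^{-2}\,\psi_{2R}\,.
\end{equation}
If $m<1$, H\"older's inequality shows, as in~\cite{HP}, that for any $u\ge0$,
\begin{equation}\label{HerreroPierre}
\int u^m\,|\Delta_v\psi_R|\,dz\le C\,(1+t)^2\,R^{-2-2\alpha}\,\Big(\int u\,\psi_R\,dz\Big)^m\,.
\end{equation}

\subsection{Kato's inequality and compactness}

We shall use four results of the linear theory. Here $a$ is a measurable function which lies between two positive constants.
\begin{enumerate}
\item[(L1)] If $\Y u_n=\nabla_v\cdot J_n$ and $u_n$, $\nabla_vu_n$, $J_n$ are bounded in $\Lloc2(\Omega)$, then $(u_n)$ is relatively compact in $\Lloc2(\Omega)$. This is the standard consequence of the averaging lemmas: see~\cite{DL,Bou}.
\item[(L2)] There is a universal $s>2$ such that $\|u\|_{\Lp s}\le C\,\big(\|J\|_{\Lp2}+\|G\|_{\Lp2}\big)$ if $u\ge0$, $J$ and $G$ are in $\Lp2$, vanish outside $Q_1$, and satisfy $(\Y-\Delta_v)\,u\le\nabla_v\cdot J+G$ in $\R^{1+2d}$. As in~\cite{PP}, this follows from Young's inequality, because Kolmogorov's kernel is nonnegative and belongs, with its velocity gradients, to $\Lp r(S_1)$ for $1\le r<\frac{4d+2}{4d+1}$.
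\item[(L3)] If $u\in\Lloc\infty(\Omega)$, $\nabla_vu\in\Lloc2(\Omega)$ and $\Y u=\nabla_v\cdot(a\,\nabla_vu)$, then $u$ is locally H\"older continuous~\cite{GIMV}.
\item[(L4)] For finite $T$ and $u_0\in\Lp2(\R^{2d})$, the equation in (L3) has a unique weak solution with initial datum $u_0$ such that $u$, $\nabla_vu\in\Lp2(S_T)$. It belongs to $\mathcal C\big([0,T];\Lp2(\R^{2d})\big)$ and satisfies the energy identity~\cite{AIN}.
\end{enumerate}
Given two solutions $f$ and $g$, we always write
\[
w:=f-g\,,\quad W:=f^m-g^m\,,\quad\kappa:=\Delta_v|W|-\Y|w|\,,
\]
so that $\Y w_\pm=\Delta_vW_\pm-\kappa/2$. We also set $I_f:=f^{m-2}\,|\nabla_vf|^2\,\mathbf 1_{f>0}$.

\begin{lemma}\label{Lem:Kato} Let $f$ and $g$ be solutions in $\Omega$.
\begin{enumerate}
\item[(i)] Let $k\in[1,2]$, let $E$ be either $\{f>k\}$ or $\{f<k\}$, and $0\le\chi\in\mathcal C_c^\infty(\Omega)$. If $f\le\Lambda$ on $E\cap\supp\chi$, then
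\[
\int_E\chi\,\big(I_f+|\nabla_vf|^2+|\nabla_vf^m|^2\big)\le C(m,\Lambda)\int_E\big((\Y\chi)_++|\Delta_v\chi|\big)\,.
\]
\item[(ii)] The distribution $\kappa$ is a nonnegative Radon measure in $\Omega$.
\end{enumerate}
\end{lemma}
\begin{proof} If $u\in\Lloc\infty$, $\Y u=\nabla_v\cdot J$ with $\nabla_vu$, $J\in\Lloc2$, and $\Psi\in\mathcal C^2(\R)$, then
\begin{equation}\label{Chain}
\Y\Psi(u)=\nabla_v\cdot\big(\Psi'(u)\,J\big)-\Psi''(u)\,\nabla_vu\cdot J\,.
\end{equation}
Indeed, a mollification in $(t,x)$ commutes with $\Y$ and $\nabla_v$, the identity holds for the mollified functions, and $u$, $\nabla_vu$, $J$ are approximated in $\Lloc2$.

\step{Energy estimate} Let $h$ be continuous, with $0\le h(s)\le1/s$ and compact support in $(k,+\infty)$ or in $(0,k)$, according to the choice of $E$. Define $\Psi$ and $\Sigma$ by $\Psi''=h$, $\Sigma'(s)=m\,s^{m-1}\,\Psi'(s)$ and $\Psi(k)=\Psi'(k)=\Sigma(k)=0$. By~\eqref{Chain},
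\[
m\int\chi\,f\,h(f)\,I_f=\int\big(\Psi(f)\,\Y\chi+\Sigma(f)\,\Delta_v\chi\big)\,.
\]
The functions $\Psi(f)\ge0$ and $\Sigma(f)$ vanish outside $E$. They are bounded independently of~$h$ because $|\Psi'(s)|\le|\log(s/k)|$. We let $h(s)$ increase to $1/s$ and obtain~(i), since $|\nabla_vf|^2=f^{2-m}\,I_f$ and $|\nabla_vf^m|^2=m^2\,f^m\,I_f$. Adding the two cases shows that $I_f\in\Lloc1$.

\step{Kato's inequality} Where $f$ and $g$ are positive, we have
\[
\nabla_vw\cdot\nabla_vW\ge-\,m\,\Big(f^\frac{m-1}2-g^\frac{m-1}2\Big)^2\,|\nabla_vf|\,|\nabla_vg|\ge-\,C\,|w|\,\sqrt{I_f\,I_g}\,.
\]
The last inequality follows by homogeneity from $(1-s^{(m-1)/2})^2\,s^{1-m/2}\le C\,(1-s)$ for $s\in(0,1)$, which holds because $0<m<2$. Where $f$ or $g$ vanishes, the left-hand side is nonnegative. Let $\Psi_\varepsilon$ be even convex approximations of the absolute value with $|\Psi_\varepsilon'|\le1$ and $\Psi_\varepsilon''\le C\,\varepsilon^{-1}\,\mathbf 1_{[-\varepsilon,\varepsilon]}$. By~\eqref{Chain},
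\[
\Y\Psi_\varepsilon(w)\le\nabla_v\cdot\big(\Psi_\varepsilon'(w)\,\nabla_vW\big)+C\,\mathbf 1_{0<|w|\le\varepsilon}\,\sqrt{I_f\,I_g}\,.
\]
The last term tends to $0$ in $\Lloc1$, and $\Psi_\varepsilon'(w)\,\nabla_vW$ tends to $\nabla_v|W|$.
\end{proof}

\begin{lemma}\label{Lem:Compact} A locally uniformly bounded sequence of solutions in $\Omega$ has a subsequence which converges in $\Lloc1(\Omega)$ to a solution. If $\Omega=S_T$, all solutions belong to $\mathcal C\big((0,T);\Lloc1(\R^{2d})\big)$, and the convergence is locally uniform in $t$.\end{lemma}
\begin{proof} The first claim follows from Lemma~\ref{Lem:Kato}~(i) and (L1). By Lemma~\ref{Lem:Kato}~(ii), for intervals $I\Subset I'\Subset(0,T)$, we have
\[
\operatorname*{ess\,sup}_{t\in I}\int_{B_R}|w(t)|\,dz\le C(I,I',R)\int_{I'\times B_{R+1}}\big(|w|+|W|\big)\,.
\]
Applied to $f$ and its translates in time, this shows that the mollifications of $f$ in time converge locally uniformly in $t$, with values in $\Lloc1$. Applied to a sequence and its limit, it gives the last claim.\end{proof}

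\subsection{Plateaus and Barenblatt barriers}

\begin{lemma}\label{Lem:DeGiorgi} There is a universal $\delta>0$ such that, for any solution $f$ in $Q_1$,
\begin{enumerate}
\item[(i)] if $f\le4$ and $|\{f>1\}\cap Q_1|\le\delta$, then $f\le2$ in $Q_{1/2}$,
\item[(ii)] if $|\{f<2\}\cap Q_1|\le\delta$, then $f\ge1$ in $Q_{1/2}$.
\end{enumerate}
\end{lemma}
\begin{proof} We use De Giorgi's iteration. For $j\ge0$, take $k_j=2-2^{-j}$ and the sign $+$ in case~(i), $k_j=1+2^{-j}$ and the sign $-$ in case~(ii). Let
\[
u=(f-k_j)_\pm\,,\quad U=(f^m-k_j^m)_\pm\,,\quad r_j=\tfrac12\,(1+2^{-j})\,,\quad E_j=\{u>0\}\cap Q_{r_j}\,.
\]
Let $\chi$ be a cut-off function equal to $1$ on $Q_{r_{j+1}}$, which vanishes near the bottom and the lateral boundary of $Q_{r_j}$ and outside of them, with first and second derivatives of order $2^j$ and $4^j$. A nonincreasing cut-off in time does not increase $(\Y\chi^2)_+$, so that Lemma~\ref{Lem:Kato}~(i) gives
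\[
\int_{Q_1}\chi^2\,\big(|\nabla_vu|^2+|\nabla_vU|^2\big)\le C\,4^j\,|E_j|\,.
\]
Constants are solutions, hence $\Y u\le\Delta_vU$. As the jump at $t=0$ has the favourable sign, we get $(\Y-\Delta_v)\,(\chi^2\,u\,\mathbf 1_{t<0})\le\nabla_v\cdot J+G$ with
\[
J=\big(\chi^2\,\nabla_vU-\nabla_v(\chi^2\,u)\big)\,\mathbf 1_{t<0}\,,\quad G=\big(u\,\Y\chi^2-2\,\chi\,\nabla_v\chi\cdot\nabla_vU\big)\,\mathbf 1_{t<0}\,.
\]
Since $u\ge2^{-j-1}$ on $E_{j+1}$, (L2) yields $2^{-j-1}\,|E_{j+1}|^{1/s}\le C\,4^j\,|E_j|^{1/2}$. As $s>2$, we conclude that $|E_j|\to0$ if $|E_0|$ is small enough.\end{proof}

The next lemma says that a large value at one point requires a plateau nearby. Both bounds in~\eqref{Range} are used.

\begin{lemma}\label{Lem:Plateau} Let $f$ be a solution in $S_T$ and $\zeta_0\in S_T$ a Lebesgue point with $f(\zeta_0)>2\,\lambda$. If $\tau\le t_0$ and $N$ is given by~\eqref{Scales}, then $Q(\zeta_0;\lambda,\tau)$ contains a plateau of mass $c\,N$, where $c$ is universal.\end{lemma}
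\begin{proof} We first deal with bounded solutions.
\step{A compactness argument} There is a universal integer $n$ such that any solution in $Q_1$ with $f\le4$ and $|\{f>1\}\cap Q_1|>\delta$ has a plateau $Q(\zeta;1/n,1/n)\subset Q_1$. Otherwise, take a counterexample $f_n$ for each $n$. By Lemma~\ref{Lem:Compact}, a subsequence converges in $\Lp1(Q_1)$ to some $f$ with $\int_{Q_1}f\ge\delta$. Let $\zeta\in Q_1$ be a Lebesgue point with $f(\zeta)=3\,\lambda'>0$. For a small $\tau'$, the average of $|f-3\,\lambda'|$ on $Q(\zeta;\lambda',\tau')\subset Q_1$ is less than $\delta\,\lambda'/|Q_1|$, and the same holds for $f_n$ if $n$ is large. By Lemma~\ref{Lem:DeGiorgi}~(ii), $f_n\ge\lambda'$ on $Q(\zeta;\lambda',\tau'/4)$. This set contains $Q(\zeta;1/n,1/n)$ for large $n$, a contradiction.

\step{Selection of a point} By~\eqref{Rescale}, we may assume that $\zeta_0=0$ and $\lambda=\tau=1$. Then $f$ is bounded on $Q_{1/2}$. Let
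\[
\lambda_k=2^k\,,\quad\tau_k=\varepsilon\,2^{-k\frac{1+\alpha}{2d}}\,,\quad\mbox{so that}\quad V_k=\sqrt\varepsilon\;2^{-k\frac{1-\alpha}{4d}}\,,\quad N_k=\varepsilon^{2d}\,.
\]
Suppose that $\zeta_k$ is a Lebesgue point with $f(\zeta_k)>2\,\lambda_k$. If $f\le4\,\lambda_k$ on $Q(\zeta_k;\lambda_k,\tau_k)$, we stop. If not, we choose in this cylinder a Lebesgue point $\zeta_{k+1}$ with $f(\zeta_{k+1})>2\,\lambda_{k+1}$. In all these cylinders, $|t|\le\sum\tau_k$, $|v|\le\sum V_k$ and $|x|\le\sum\tau_k\,\sum V_k$. Both series converge because $|\alpha|<1$, and we fix a universal $\varepsilon$ such that the cylinders stay in $Q_{1/2}$. Hence the process stops at some $k$. After rescaling $Q(\zeta_k;\lambda_k,\tau_k)$ to~$Q_1$, the solution is at most $4$ and the conclusion of Lemma~\ref{Lem:DeGiorgi}~(i) fails. The first step applies and gives a plateau of mass $n^{-1-\alpha-2d}\,\varepsilon^{2d}$.\end{proof}

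\begin{lemma}\label{Lem:Barrier} Let $f$ be a solution in $S_T$ and $Q(\zeta_0;\lambda,\tau)\subset S_T$ a plateau of mass $N$. Then
\[
f(t,x,v)\ge F_{N_0N}\big(t-t_0+\tau,\;x-x_0-(t-t_0)\,v_0,\;v-v_0\big)\quad\mbox{if}\quad t_0-\tfrac\tau2<t<T\,.
\]
\end{lemma}
\begin{proof} After rescaling and shifting time, $f\ge1$ on $(0,1)\times B_1$, and we have to prove that $f\ge F:=F_{N_0}$ for $t>1/2$. Let $D=(0,3/4)\times B_{3/4}$. By~\eqref{Small}, $(F-f)_+$ vanishes near $\partial D\cap\{t>0\}$. Hence
\[
u:=(F-f)_+\,\mathbf 1_{D^c}\quad\mbox{and}\quad U:=(F^m-f^m)_+\,\mathbf 1_{D^c}
\]
satisfy $\Y u\le\Delta_vU$ for $t>0$. As $F(t)$ concentrates at the origin, $\|u(t)\|_{\Lp1}\to0$ as $t\to0$, so that
\[
\int u(t)\,\psi_R\,dz\le\int_0^t\!\!\int F^m\,|\Delta_v\psi_R|\,dz\,ds\,.
\]
The right-hand side tends to $0$ as $R\to+\infty$. This follows from~\eqref{HerreroPierre} if $m<1$, and from~\eqref{Cutoff} and $\int F^m(s)\,dz=C\,s^{-\beta}$ if $m>1$. Thus $u=0$. In $D\cap\{t>1/2\}$, we have $F\le1\le f$.\end{proof}

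\subsection{The equality case in Kato's inequality}

\begin{proposition}\label{Prop:Rigidity} If $f$ and $g$ are solutions in $S_\infty$ and $\kappa=0$, then $f\le g$ in $S_\infty$ or $f\ge g$ in $S_\infty$.\end{proposition}
\begin{proof} Let $\mathcal O_f$ be the open set of the points near which $f$ is bounded from below by a positive constant. We have $\Y w_+=\Delta_v(b\,w_+)$, where $b:=W/w$ lies between $f^{m-1}$ and $m\,f^{m-1}$ on $\{w>0\}$.

\step{Propagation of the support} Let $X$ be a $\mathcal C^{1,1}$ curve in $\R^d$ such that $\zeta(t):=\big(t,X(t),X'(t)\big)\in\mathcal O_f$ for $t$ in a neighbourhood of $[t_1,t_2]$. We claim that $\zeta(t_2)\in\supp w_+$ if $\zeta(t_1)\in\supp w_+$. Near the curve, $0<b_0\le b\le b_1$ on $\{w>0\}$. For small $r>0$, let $D=d\,b_1$ and
\[
\eta=\frac{x-X(t)}{r^3}\,,\quad\omega=\frac{v-X'(t)}r+D\,\eta\,,\quad h=1-|\eta|^2-|\omega|^2\,,\quad\phi=e^{Kt/r^2}\,h_+^3\,.
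\]
We compute $r^2\,\Y\eta=\omega-D\,\eta$, $r^2\,\Y\omega=D\,(\omega-D\,\eta)-r\,X''$, $r^2\,\Delta_vh=-\,2\,d$ and $r^2\,|\nabla_vh|^2=4\,|\omega|^2$. On $\{h>0\}\cap\{w>0\}$, this gives
\[
r^2\,(\Y h+b\,\Delta_vh)\ge2\,D\,\big(|\eta|^2-1\big)-C\,|\omega|\ge-\,C'\,\big(h+|\omega|\big)
\]
and, if $K$ is large enough,
\[
r^2\,e^{-Kt/r^2}\,(\Y\phi+b\,\Delta_v\phi)\ge h\,\Big(K\,h^2-3\,C'\,h\,\big(h+|\omega|\big)+24\,b_0\,|\omega|^2\Big)\ge0\,.
\]
Hence $t\mapsto\int w_+\,\phi\,dz$ is nondecreasing. It is positive at times arbitrarily close to~$t_1$, and therefore at all times near $t_2$. The claim follows as $r\to0$.

\step{The support fills a given ball at large times} Assume that $w_+\neq0$, and take a Lebesgue point $\zeta$ of $f$ and $g$ with $f(\zeta)=3\,\lambda>g(\zeta)$. For small $\tau$, $Q(\zeta;\lambda,\tau)$ is a plateau of $f$ by Lemma~\ref{Lem:DeGiorgi}~(ii), and it contains a point $\zeta_1=(t_1,x_1,v_1)$ of $\supp w_+$. We apply Lemma~\ref{Lem:Barrier} to a smaller plateau $Q(\zeta_1;\lambda,\tau')$. By~\eqref{Lower}, $\mathcal O_f$ contains the forward free trajectory issued from $\zeta_1$. The radius $V$ in~\eqref{Lower} tends to infinity with time, so that, for any $C_0$ and all sufficiently large $L$, $\mathcal O_f$ also contains
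\[
\mathcal D_L:=\big\{L\le t\le3\,L\,,\;|x|\le C_0\,L\,,\;|v|\le C_0\big\}\,.
\]
Let $\mathcal U_L:=\{2\,L<t<3\,L\,,\,|z|<1\}$ and $(t_2,x_2,v_2)\in\mathcal U_L$. We take $X(t)=x_1+(t-t_1)\,v_1$ for $t\le L$, and continue it in a $\mathcal C^1$ way by the cubic polynomial such that $X(t_2)=x_2$ and $X'(t_2)=v_2$. For $L\le t\le t_2$, the corresponding curve stays in~$\mathcal D_L$, with a constant $C_0$ which depends only on $\zeta_1$. By the first step, $\mathcal U_L\subset\mathcal O_f\cap\supp w_+$ for all large $L$.

\step{Conclusion} If we also have $w_-\neq0$, then $\mathcal U_L\subset\mathcal O_g\cap\supp w_-$ for all large $L$. By~(L3), $f$ and $g$ are continuous in $\mathcal U_L$. The sets $\{w>0\}$ and $\{w<0\}$ are then open, dense in $\mathcal U_L$ and disjoint, which is absurd.\end{proof}

\section{Initial traces and existence}\label{Sec:Traces}

\subsection{Estimates up to the initial time}

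Let $f$ be a solution in $S_T$ and $M_R(t):=\int f\,\psi_R\,dz$, so that $M_R'=\int f^m\,\Delta_v\psi_R\,dz$. We shall prove that, for any $T'<T$ and $R\ge1$, there is a constant $C_{T',R}$ such that
\begin{equation}\label{Bounds}
\int_{B_R}f(t)\,dz+t^\sigma\,\|f(t)\|_{\Lp\infty(B_R)}\le C_{T',R}\quad\forall\,t\in(0,T')\,.
\end{equation}
This implies
\begin{equation}\label{Flux}
\int_{B_R}f^m(t)\,dz\le C'_{T',R}\,\big(1+t^{-\beta}\big)\,,
\end{equation}
which is integrable in time. By~\eqref{Eqn}, $\int\phi\,f(t)\,dz$ then has a limit as $t\to0$ for each $\phi\in\mathcal C_c^\infty(\R^{2d})$, and Theorem~\ref{Thm:Main}~(i) follows.

\begin{proposition}\label{Prop:Fast} If $m<1$, every solution in $S_T$ satisfies~\eqref{Bounds}. The constants are uniform on any family of solutions whose traces are locally uniformly bounded.\end{proposition}
\begin{proof} By~\eqref{HerreroPierre}, for $0<s<t<T$,
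\begin{equation}\label{MassFast}
\big|M_R(t)^{1-m}-M_R(s)^{1-m}\big|\le C\,(1+t)^3\,R^{-2-2\alpha}\,.
\end{equation}
Hence $f(t)$ and $f^m(t)$ are bounded in $\Lloc1$ as $t\to0$, and $f$ has a trace $\mu$. With $s\to0$, we bound $M_R$ on $(0,T')$ in terms of $\mu(B_{2R})$. Let $\zeta_0\in(0,T')\times B_R$ be a Lebesgue point, $\tau=t_0$ and $\lambda=K\,t_0^{-\sigma}$ with $K\ge(T')^\sigma$. Then $V\le\sqrt{T'}$, $N=K^{1+\alpha}$, and $Q(\zeta_0;\lambda,\tau)$ lies in a bounded set determined by $R$ and $T'$. For large $K$, this set cannot contain a plateau of mass $c\,N$. By Lemma~\ref{Lem:Plateau}, $f(\zeta_0)\le2\,K\,t_0^{-\sigma}$.\end{proof}

\begin{proposition}\label{Prop:Porous} If $m>1$, there are universal constants $c_\star$ and $C_\star$ such that the following holds for any finite $T$ and any solution $f$ in $S_T$.
\begin{enumerate}
\item[(i)] For each $T'<T$, there is a constant $C_f$ such that, for $t\le T'$ and $R\ge1$,
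\begin{equation}\label{Growth}
f^{m-1}(t,z)\le C_f\,t^{-\beta}\,(1+|z|)^2\,,\quad M_R(t)\le C_f\,R^q\,.
\end{equation}
In particular,~\eqref{Bounds} holds. The trace $\mu$ of $f$ satisfies $\gr\mu T\le C_\star$.
\item[(ii)] If, for some $\rho\ge1$,
\begin{equation}\label{Admissible}
T^p\,\mu\big(B_R^T\big)\le c_\star\,R^q\quad\forall\,R\ge\rho\,,
\end{equation}
then the constant in~\eqref{Bounds} depends only on $d$, $m$, $T$, $R$ and $\rho$.
\end{enumerate}
\end{proposition}
\begin{proof} The rescaling~\eqref{Rescale} with $\zeta_0=0$ and $V=1$ allows us to choose the value of $T$.

\step{A pointwise bound} Let $T=4$, and choose $\rho\ge1$ such that $f^{m-1}\le\rho^2$ on $(2,3)\times B_1$. We claim that
\begin{equation}\label{Pointwise}
f^{m-1}(t,z)\le C\,t^{-\beta}\,(\rho+|z|)^2\quad\mbox{in}\quad S_1\,,
\end{equation}
with a universal $C$. Let $\zeta_0\in S_1$ be a Lebesgue point and $R=\rho+|z_0|$. For $K\ge1$, take $\tau=K^{-1/p}\,t_0$ and $N=K\,R^q$ in~\eqref{Scales}. Then $V\le R$ and $Q(\zeta_0;\lambda,\tau)\subset(0,1)\times B_{4R}$. If $f(\zeta_0)>2\,\lambda$, Lemmas~\ref{Lem:Plateau} and~\ref{Lem:Barrier} show that, at the points of $(2,3)\times B_1$, $f$ is bounded from below by values $F_{cN}(s,z')$ with $1<s<3$ and $|z'|\le C\,R$. For a large universal $K$, we have $C\,R\le c\,N^{1/q}$, and~\eqref{Lower} gives
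\[
f^{m-1}\ge c\,N^\frac{m-1}{1+\alpha}=c\,K^\frac2q\,R^2>\rho^2\quad\mbox{on}\quad(2,3)\times B_1\,.
\]
This contradicts the choice of $\rho$. Hence $f(\zeta_0)\le2\,\lambda$, which is~\eqref{Pointwise}.

\step{The local mass} Let $\ell(t):=\sup_{R\ge\rho}R^{-q}\,M_R(t)$. By~\eqref{Pointwise}, $\ell(t)\le C\,t^{-\sigma}$ on $(0,1]$. By~\eqref{Cutoff} and~\eqref{Pointwise}, $|M_R'|\le C\,t^{-\beta}\,M_{2R}$ for $R\ge\rho$, so that
\[
\ell(t)\le\ell(1)+C\int_t^1s^{-\beta}\,\ell(s)\,ds\,.
\]
As $\beta<1$, Gr\"onwall's lemma bounds $\ell$ on $(0,1]$ by a universal constant. Hence $f$ has a trace, and $\gr\mu4\le4^{p+q}\,\gr\mu1\le C_\star$. We have proved~\eqref{Growth} for $t\le T/4$. Applying this to the translates of $f$ in time, we find that $f^{m-1}/(1+|z|)^2$ is bounded near each time in $(0,T)$. This completes the proof of~(i).

\step{Bounds in terms of the trace} Now let $T=1$, and define $\ell$ with the radius $\rho$ of~\eqref{Admissible}. By~\eqref{Growth}, the functions $R^{-q}\,M_R$ are equicontinuous, so that $\ell$ is continuous on $[0,1)$, with $\ell(0)\le2^q\,c_\star$. Assume that $\ell\le\varepsilon$ on $[0,t_1]$, with $t_1<1$. Let $\zeta_0\in S_{t_1}$ be a Lebesgue point, $R=\rho+|z_0|$, $\tau=t_0$ and $N=K\,\varepsilon\,R^q$, where $K\,\varepsilon\le1$. Again, $Q(\zeta_0;\lambda,\tau)\subset(0,t_1)\times B_{4R}$. If $f(\zeta_0)>2\,\lambda$, Lemma~\ref{Lem:Plateau} provides a time $t<t_1$ such that
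\[
c\,K\,\varepsilon\,R^q\le M_{8R}(t)\le\varepsilon\,(8\,R)^q\,.
\]
We fix a universal $K$ for which this is false. Then $f^{m-1}\le C\,\varepsilon^{2/q}\,t^{-\beta}\,(\rho+|z|)^2$ in~$S_{t_1}$. As above, we infer that $\ell\le\ell(0)+C\,\varepsilon^{1+2/q}$ on $[0,t_1]$. Let us choose a universal $\varepsilon\le1/K$ with $C\,\varepsilon^{2/q}\le1/4$, and $c_\star=2^{-q-1}\,\varepsilon$. Then $\ell\le3\,\varepsilon/4$ on $[0,t_1]$. By continuity, $\ell\le\varepsilon$ on $[0,1)$, and~(ii) follows.\end{proof}

\begin{corollary}\label{Cor:Stability} Let $T$ be finite, and let $f_n$ be solutions in $S_T$ whose traces $\mu_n$ converge vaguely to $\mu$. If $m>1$, assume that all $\mu_n$ satisfy~\eqref{Admissible} with the same~$\rho$. Then a subsequence converges, as in Lemma~\ref{Lem:Compact}, to a solution $f$ with trace $\mu$. Moreover, $f_n\to f$ and $f_n^m\to f^m$ in $\Lloc1\big([0,T)\times\R^{2d}\big)$.\end{corollary}
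\begin{proof} The estimates~\eqref{Bounds} and~\eqref{Flux} are uniform in $n$. Lemma~\ref{Lem:Compact} applies, the integrals of $f_n+f_n^m$ on $(0,t)\times B_R$ are uniformly small for small $t$, and we can pass to the limit in~\eqref{Weak}.\end{proof}

\subsection{Existence of a solution}

\begin{proposition}\label{Prop:Existence} Let $T$ be finite and let $\mu$ be a nonnegative Radon measure, with $\gr\mu T<c_\star$ if $m>1$. Then $\mu$ is the trace of a solution in $S_T$.\end{proposition}
\begin{proof} Let $u_{0,n}$ be the mollification of $\mathbf 1_{B_n}\,\mu$ at scale $1/n$, and $\mu_n:=(1/n+u_{0,n})\,dz$. Then $\mu_n\to\mu$ vaguely. If $m>1$, the measures $\mu_n$ satisfy~\eqref{Admissible} with a common $\rho$ because $q>2\,d$. By Corollary~\ref{Cor:Stability}, it is enough to find a solution $f_n$ with trace $\mu_n$.

Let $\Lambda=\max u_{0,n}$, and let $\mathcal K$ be the closed convex subset of $\Lp1\big(S_T,e^{-|z|}\,dz\,dt\big)$ defined by $0\le h\le\Lambda$. For $h\in\mathcal K$, let $u$ be given by (L4) with $a=m\,(1/n+h)^{m-1}$ and initial datum $u_{0,n}$. Take in~\eqref{Chain} a convex function $\Psi\ge0$ with bounded second derivative, which vanishes exactly on $[0,\Lambda]$. Testing with $\psi_R$ and letting $R\to+\infty$, we find that $u\in\mathcal K$. The map $h\mapsto u$ has relatively compact range by the energy identity and (L1). It is continuous by the uniqueness in (L4). Schauder's theorem gives a fixed point $u$, and $f_n:=1/n+u$ is the required solution.\end{proof}

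\section{Uniqueness by blow-up}\label{Sec:Uniqueness}

\subsection{Intrinsic scales of a measure}

According to~\eqref{Scales}, the mass which spreads over a distance $r$ in unit time is $r^q$. We need a radius at which a given measure has this mass, with a controlled growth at all larger radii. Such a radius exists at most points because $q\notin[0,2\,d]$. Exceptional sets are estimated in outer measure. We refer to~\cite[Chapter~2]{Mat} for the covering theorems of Vitali and Besicovitch.

\begin{lemma}\label{Lem:Covering} There is a universal $\theta>0$, with $\theta<q$ if $m>1$, such that the following holds. For any $\varepsilon>0$, there is some $\Lambda=\Lambda(d,m,\varepsilon)$ such that, if $\mu$ is a nonnegative measure on $\R^{2d}$ with mass $M\in(0,+\infty)$, then each $z$ outside a set of $\mu$-measure at most $\varepsilon\,M$ admits a radius $r>0$ with
\[
\mu\big(B_r(z)\big)\ge r^q\quad\mbox{and}\quad\mu\big(B_{Lr}(z)\big)\le\Lambda\,L^\theta\,r^q\quad\forall\,L\ge1\,.
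\]
\end{lemma}
\begin{proof} It is enough to consider $L=2^j$, $j\ge0$. A ball of radius $R\ge s$ is covered by $C\,(R/s)^{2d}$ sets of diameter $s$. Hence, for any subset $E$ of such a ball,
\begin{equation}\label{Counting}
\mu\big(B_s(z)\big)\le s^q\quad\forall\,z\in E\quad\Longrightarrow\quad\mu(E)\le C\,(R/s)^{2d}\,s^q\,.
\end{equation}

\step{Porous medium case} Here $q>4\,d$ and we take $\theta=2\,d+1$. Let $r(z)\le M^{1/q}$ be the largest $r\ge0$ such that $\mu\big(B_r(z)\big)\ge r^q$. By~\eqref{Counting} with $s\to0$, the set $\{r=0\}$ is $\mu$-negligible. Let
\[
E_L:=\Big\{z\,:\,r(z)>0\,,\;\mu\big(B_{Lr(z)}(z)\big)>\Lambda\,L^\theta\,r(z)^q\Big\}\,.
\]
By Vitali's lemma, there are disjoint balls $B_{Lr_i}(z_i)$, with $z_i\in E_L$ and $r_i=r(z_i)$, such that each $z\in E_L$ satisfies $r(z)\le2\,r_i$ and $|z-z_i|\le3\,L\,r_i$ for some $i$. We apply~\eqref{Counting} with $s=3\,r_i$ and obtain
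\[
\mu(E_L)\le C\,L^{2d}\sum_ir_i^q\le\frac C{\Lambda\,L}\sum_i\mu\big(B_{Lr_i}(z_i)\big)\le\frac{C\,M}{\Lambda\,L}\,.
\]
It remains to sum over $L$ and choose $\Lambda$ large.

\step{Fast diffusion case} Here $q<0$. Let $r(z)\ge M^{1/q}$ be the smallest $r>0$ such that $\mu\big(B_r(z)\big)\ge r^q$. We sort the balls $B_{r(z)}(z)$ into dyadic classes of radii, and build a maximal disjoint family class by class, starting from the smallest radii. This gives disjoint balls $B_{r_i}(z_i)$, so that $\sum_ir_i^q\le M$, and each $z'$ satisfies $r_i\le2\,r(z')$ and $|z'-z_i|\le3\,r(z')$ for some $i$. For $\eta\in(0,1)$, let
\[
E_L:=\big\{z\,:\,r(z')\le\eta\,r(z)\;\mbox{for some}\;z'\in B_{Lr(z)}(z)\big\}\,.
\]
If $z\notin E_L$, then~\eqref{Counting} with $s=\eta\,r(z)$ gives $\mu\big(B_{Lr(z)}(z)\big)\le C\,L^{2d}\,\eta^{q-2d}\,r(z)^q$. If $z\in E_L$, there is an index $i$ with $r_i\le2\,\eta\,r(z)$ and $|z-z_i|\le4\,L\,r(z)$. For a given $i$ and a dyadic number $s$, those of these points for which $s<r(z)\le2\,s$ have mass at most $C\,L^{2d}\,s^q$ by~\eqref{Counting}. They exist only if $s\ge r_i/(4\,\eta)$. Summing the geometric series, we get
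\[
\mu(E_L)\le C\,L^{2d}\sum_i(r_i/\eta)^q\le C\,L^{2d}\,\eta^{|q|}\,M\,.
\]
We may assume that $\varepsilon<1$. We choose $\eta^{|q|}=c\,\varepsilon\,L^{-2d-1}$ with a small $c$ and sum over~$L$. The result holds with $\theta=2\,d+(2\,d+1)\,(2\,d-q)/|q|$.\end{proof}

\subsection{From weak to strong convergence at the initial time}

\begin{proposition}\label{Prop:Strong} If $f$ and $g$ are solutions in $S_T$ with the same trace $\mu$, then $f(t)-g(t)\to0$ in $\Lloc1(\R^{2d})$ as $t\to0$.\end{proposition}
\begin{proof} We define the measure $\nu$, select a sequence of points and scales, and pass to the limit in the rescaled solutions.

\step{The initial defect} Let $0\le\varphi\in\mathcal C_c^\infty(\R^{2d})$ and $\phi(t,x,v)=\varphi(x-t\,v,v)$. For $0<s<t<T$, we have
\[
\int|w(s)|\,\phi(s)\,dz=\int|w(t)|\,\phi(t)\,dz+\int_{(s,t)\times\R^{2d}}\phi\,d\kappa-\int_s^t\!\!\int|W|\,\Delta_v\phi\,.
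\]
By~\eqref{Bounds} and~\eqref{Flux}, $\kappa$ is locally finite up to $t=0$, and the left-hand side has a limit as $s\to0$. Hence $|w(s)|$ converges vaguely to a measure $\nu\le2\,\mu$, and
\begin{equation}\label{Defect}
\int\phi(0,\cdot)\,d\nu+\iint\big(|w|\,\Y\phi+|W|\,\Delta_v\phi\big)\,dz\,dt=\int_{S_T}\phi\,d\kappa
\end{equation}
for all $\phi\in\mathcal C_c^\infty\big([0,T)\times\R^{2d}\big)$. We have to prove that $\nu=0$. Assume on the contrary that $\nu(B_{R_0})>0$ for some $R_0$. Let $\mu'$ be the restriction of $\mu$ to $B_{R_0+1}$, $M$ its mass, and $C_d$ the bound on the overlap in Besicovitch's theorem in $\R^{2d}$. By a linear change of variables, the same bound holds for the balls $B^\tau$, for any $\tau$. We fix $\varepsilon>0$ such that
\begin{equation}\label{epsilon}
(2+C_d)\,\varepsilon\,M<\nu(B_{R_0})\,,
\end{equation}
and take $\Lambda$ as in Lemma~\ref{Lem:Covering}.

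\step{Selection of a point and of a scale} Let $n\ge1$ be fixed and $\tau<\min\{1,T\}/n$, so that $B^\tau_r(z)\subset B_r(z)$. Define the measure
\[
\kappa_\tau(E):=\kappa\big(\{0<t<n\,\tau\,,\;(x-t\,v,v)\in E\cap B_{R_0+1}\}\big)\,.
\]
Its total mass tends to $0$ as $\tau\to0$. We claim that, if $\tau$ is small enough, there are $z\in B_{R_0}$ and $r>0$ such that, with $N=\tau^{-p}\,r^q$,
\begin{enumerate}
\item[(a)] $\mu'\big(B^\tau_r(z)\big)\ge N$ and $\mu'\big(B^\tau_{Lr}(z)\big)\le\Lambda\,L^\theta\,N$ for all $L\ge1$,
\item[(b)] $r\le1/n$,
\item[(c)] $\nu\big(B^\tau_r(z)\big)\ge\varepsilon\,\mu'\big(B^\tau_r(z)\big)$,
\item[(d)] $\kappa_\tau\big(B^\tau_{nr}(z)\big)\le n^{-\theta-1}\,\mu'\big(B^\tau_{nr}(z)\big)$.
\end{enumerate}
Lemma~\ref{Lem:Covering}, applied to the image of $\tau^p\mu'$ by $(x,v)\mapsto(x/\tau,v)$, provides a radius $r=r(z)$ satisfying~(a) for all $z\in B_{R_0}$ outside a set of $\nu$-measure at most $2\,\varepsilon\,M$. Among the remaining points, we discard those where (b), (c) or (d) fails.

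If $m>1$, then $r^q\le\tau^p\,M$ and (b) holds for small $\tau$. If $m<1$ and (b) fails, then $\mu'\big(B^\tau_{1/n}(z)\big)\le\Lambda\,\tau^{-p}\,n^{-q}$. Since $B_{R_0}$ is covered by $O(\tau^{-d})$ sets of diameter $1/n$ for~$|\cdot|_\tau$, these points have $\mu'$-measure $O(\tau^{-p-d})=O\big(\tau^{1/(1-m)}\big)$. By Besicovitch's theorem, the points where (c) fails have $\nu$-measure at most $C_d\,\varepsilon\,M$, and those where (d) fails have $\mu'$-measure at most $C_d\,n^{\theta+1}\,\kappa_\tau(\R^{2d})$. Altogether, the discarded set has $\nu$-measure at most $(2+C_d)\,\varepsilon\,M+o(1)$ as $\tau\to0$. The claim follows from~\eqref{epsilon}.

\step{Blow-up} For each $n$, let $\tau_n$, $z_n$, $r_n$ be as above. We rescale $f$ and $g$ by~\eqref{Rescale} with $\zeta_0=(0,z_n)$, $\tau=\tau_n$ and $V=r_n$. This gives solutions $f_n$ and $g_n$ in $S_n$ with a common trace $\mu_n$. The associated measures $\mu_n$, $\nu_n$ and $\kappa_n$ are the images of $\mu/N$, $\nu/N$ and $\kappa/N$ by $\Theta^{-1}$. As $B^{\tau_n}_{Lr_n}(z_n)\subset B_{R_0+1}$ for $L\le1/r_n$, and $n\le1/r_n$, we read from (a)--(d) that
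\begin{gather*}
\mu_n(B_L)\le\Lambda\,L^\theta\quad\mbox{if}\quad1\le L\le1/r_n\,,\qquad\nu_n(B_1)\ge\varepsilon\,,\\
\kappa_n\big(\{0<t<n\,,\;(x-t\,v,v)\in B_n\}\big)\le\Lambda/n\,.
\end{gather*}
If $m>1$ and $L\ge1/r_n$, then~\eqref{Growth} gives $\mu_n(B_L)\le N^{-1}\mu(B_{R_0+Lr_n})\le C\,\tau_n^p\,L^q$, with $C$ independent of $n$. In that case,
\[
\mu_n(B_L)\le\Lambda\,L^\theta+C\,\tau_n^p\,L^q\quad\forall\,L\ge1\,.
\]
Recall that $\theta<q$, $p>0$ and $\tau_n\to0$. For each finite $T_1\ge1$, we have $B_R^{T_1}\subset B_{T_1R}$, so that the measures $\mu_n$ satisfy~\eqref{Admissible} with $T=T_1$ and a common $\rho$ for all large $n$.

In both cases, after a diagonal extraction, $\mu_n$ and $\nu_n\le2\,\mu_n$ converge vaguely to some $\mu_\infty$ and $\nu_\infty$, and Corollary~\ref{Cor:Stability} applies in every $S_{T_1}$. The limits $f_\infty$ and $g_\infty$ are solutions in $S_\infty$ with trace $\mu_\infty$. Passing to the limit in~\eqref{Defect}, we obtain
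\[
\int\phi(0,\cdot)\,d\nu_\infty+\iint\big(|w_\infty|\,\Y\phi+|W_\infty|\,\Delta_v\phi\big)\,dz\,dt=0
\]
for all $\phi\in\mathcal C_c^\infty\big([0,+\infty)\times\R^{2d}\big)$. By Proposition~\ref{Prop:Rigidity}, $w_\infty$ and $W_\infty$ have a constant sign. The double integral then vanishes, by~\eqref{Weak} written for $f_\infty$ and for $g_\infty$. Hence $\nu_\infty=0$. But $\nu_\infty(B_1)\ge\varepsilon$ because $B_1$ is compact, a contradiction.\end{proof}

\subsection{The classification of solutions}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}] Part~(i) follows from Propositions~\ref{Prop:Fast} and~\ref{Prop:Porous}. For~(ii), let $D_R(t):=\int|w|\,\psi_R\,dz$. By Kato's inequality and Proposition~\ref{Prop:Strong},
\[
D_R(t)\le\int_0^t\!\!\int|W|\,|\Delta_v\psi_R|\,dz\,ds\,.
\]
Let us fix $T'<T$.
\step{Fast diffusion case} We have $|W|\le|w|^m$. By~\eqref{HerreroPierre},
\[
\sup_{0<t<T'}D_R(t)^{1-m}\le C\,(1+T')^3\,R^{-2-2\alpha}\,,
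\]
and $w=0$ follows as $R\to+\infty$.
\step{Porous medium case} By~\eqref{Growth}, $|W|\le C\,t^{-\beta}\,(1+|z|)^2\,|w|$, and the function $D(t):=\sup_{R\ge1}R^{-q}\,D_R(t)$ is bounded on $(0,T')$. By~\eqref{Cutoff}, $D(t)\le C\int_0^ts^{-\beta}\,D(s)\,ds$, so that $D=0$.

\smallskip By~(ii), the solutions of Proposition~\ref{Prop:Existence} for different values of $T$ agree on their common domain. This proves~(iii), and also the global existence in~(iv), since $\mu(B_R)=o(R^q)$ means that $\gr\mu T=0$ for all $T$. The statements for finite $T$ are contained in Propositions~\ref{Prop:Porous} and~\ref{Prop:Existence}. Finally, if $m>1$, the trace of a solution in $S_\infty$ satisfies $T^p\,\gr\mu1\le\gr\mu T\le C_\star$ for all $T\ge1$, hence $\gr\mu1=0$.\end{proof}

\section{Further results}\label{Sec:Further}

\subsection{Contraction, smoothing and intermediate asymptotics}

By uniqueness, the whole sequence converges in Corollary~\ref{Cor:Stability}: the solution depends continuously on its trace. This is what is needed to carry out the four-step method of~\cite{KV}, which is proposed in~\cite[Section~2.4]{BCD} as a possible approach to large time asymptotics.

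\begin{corollary}\label{Cor:Contraction} Assume~\eqref{Range}. If $f$ and $g$ are solutions in $S_T$ with traces $\mu$ and $\widetilde\mu$, then
\[
\int\big(f(t)-g(t)\big)_+\,dz\le(\mu-\widetilde\mu)_+(\R^{2d})\quad\forall\,t\in(0,T)\,.
\]
If $\mu$ has finite mass $N>0$, the solution is global, has mass $N$ at all times, and satisfies
\[
\|f(t)\|_{\Lp\infty}\le C\,\big(N\,t^{-2d}\big)^\frac1{1+\alpha}\quad\mbox{and}\quad\lim_{t\to+\infty}\|f(t)-F_N(t)\|_{\Lp1}=0\,.
\]
\end{corollary}
\begin{proof} For the approximations $f_n$ and $g_n$ of Proposition~\ref{Prop:Existence}, we have $|W|\le C_n\,|w|$. We test $\Y w_+\le\Delta_vW_+$ with $\phi=\exp\big(-\sqrt{1+|(x-t\,v,v)|^2/R^2}\,\big)$, which satisfies $|\Delta_v\phi|\le C\,(1+t)^2\,R^{-2}\,\phi$. Gr\"onwall's lemma gives the contraction as $R\to+\infty$. By uniqueness, the limits of $f_n$ and $g_n$ are $f$ and $g$, and we use Fatou's lemma. If $m>1$, this applies on a short time interval, and can be iterated up to any $T'<T$ with a fixed time step by~\eqref{Growth}.

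If $\mu$ has mass $N$, the choice $g=0$ gives $\|f(t)\|_{\Lp1}\le N$. The $\Lp\infty$ bound follows from Lemma~\ref{Lem:Plateau} with $\tau=t_0$. Mass is conserved by~\eqref{MassFast} if $m<1$, and by~\eqref{Cutoff} and $\int f^m\,dz=O(t^{-\beta})$ if $m>1$. Let $f_\tau$ be given by~\eqref{Rescale} with $\zeta_0=0$, duration $\tau$ and $V^q=\tau^p$. This rescaling preserves mass and leaves $F_N$ invariant. As $\tau\to+\infty$, we have $V\to+\infty$, so that the trace of $f_\tau$ tends to $N\,\boldsymbol\delta$. Hence $f_\tau(1)\to F_N(1)$ in~$\Lloc1$, and in $\Lp1$ because the masses are equal. This is the last claim.\end{proof}

\subsection{Optimality of the range}\label{Sec:Sharp}

\begin{proof}[Proof of Theorem~\ref{Thm:Sharp}] By translation and Galilean invariance, it is enough to rule out an atom of mass $a>0$ at the origin. By~\eqref{Weak}, for $t$ outside a negligible set and for all $\varphi\in\mathcal C_c^\infty(\R^{2d})$, the function $\phi(s,x,v)=\varphi(x-s\,v,v)$ satisfies
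\begin{equation}\label{Moment}
\int f(t)\,\phi(t)\,dz=\int\varphi\,d\mu+\int_0^t\!\!\int f^m\,\Delta_v\phi\,dz\,ds\,.
\end{equation}

\step{The case $m\le m_1$} Here $d\ge2$ and $1/(1-m)\le d$. Let
\[
\varphi_n(z):=\frac1n\sum_{j=n+1}^{2n}\psi(2^jz)\,.
\]
The Hessians of the terms of the sum are supported in non-overlapping annuli, so that $\int|D^2\varphi_n|^d\,dz=C\,n^{1-d}\to0$. As $f^m\in\Lloc{1/m}$ up to $t=0$, the last term in~\eqref{Moment} tends to $0$. So does the left-hand side, while $\int\varphi_n\,d\mu\ge a$, a contradiction.

\step{The case $m\ge m_2$} Let $E(t)$ be the integral of $f^m$ on $(0,t)\times B_4$. For $t\le1$, take $\varphi(x,v)=\psi(x/t,v)$. For $s\le t$, $\phi(s)$ is supported in $B_4$ and $|\Delta_v\phi|\le C$. By~\eqref{Moment}, for almost every small $t$, $f(t)$ has mass at least $a-C\,E(t)\ge a/2$ in a subset of $B_4$ of volume $C\,t^d$. By H\"older's inequality, $E'(t)\ge c\,a^m\,t^{-\alpha}$. Since $\alpha\ge1$, this contradicts the finiteness of $E$.

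\step{Non-uniqueness for $m>m_2$} Now $A\in(-1,0)$. The function $\mathsf P$ given by~\eqref{Pressure} with $\gamma=0$ still solves the pressure equation, as this only uses the identity $\alpha\,(1+A)=1-3\,A$. Let $f$ be defined by the right-hand side of~\eqref{fstar}. It is a positive classical solution in the cone $|v-\xi|^2<|A|\,|\xi|^2$. Both $f$ and $\nabla_vf^m=-\,f\,\nabla_v\mathsf P$ are continuous and vanish outside of the cone, so that~\eqref{Eqn} holds in $S_\infty$ in the sense of distributions. In the cone, $|x|\le C\,t\,|v|$ and $f^{m-1}\le C\,|v|^2/t$. Hence
\[
\int_{|v|\le R}\big(f+t\,f^m\big)\,dz\le C_R\,t^{\,d-\frac1{m-1}}\,.
\]
The exponent is positive, so that $f^m$ is locally integrable up to $t=0$ and~\eqref{Weak} holds with $\mu=0$.\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} D.G.~Aronson and L.A.~Caffarelli, \emph{The initial trace of a solution of the porous medium equation}, Trans. Amer. Math. Soc. 280 (1983), 351--366.

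\bibitem{AIN} P.~Auscher, C.~Imbert and L.~Niebel, \emph{Weak solutions to Kolmogorov-Fokker-Planck equations: regularity, existence and uniqueness}, arXiv:2403.17464.

\bibitem{BCP} Ph.~B\'enilan, M.G.~Crandall and M.~Pierre, \emph{Solutions of the porous medium equation in $\R^N$ under optimal conditions on initial values}, Indiana Univ. Math. J. 33 (1984), 51--87.

\bibitem{Bou} F.~Bouchut, \emph{Hypoelliptic regularity in kinetic equations}, J. Math. Pures Appl. 81 (2002), 1135--1159.

\bibitem{BDM} E.~Bouin, J.~Dolbeault and A.~Mellet, \emph{Nonlinear kinetic Fokker-Planck equations: existence and diffusion limits}, arXiv:2606.31899.

\bibitem{BF} H.~Brezis and A.~Friedman, \emph{Nonlinear parabolic equations involving measures as initial conditions}, J. Math. Pures Appl. 62 (1983), 73--97.

\bibitem{BCD} G.~Brigati, G.~Carlier and J.~Dolbeault, \emph{The fundamental solution of a nonlinear kinetic Fokker-Planck equation}, arXiv:2603.26650.

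\bibitem{BCDQ} G.~Brigati, G.~Carlier, J.~Dolbeault and F.~Quattrocchi, \emph{Nonlinear kinetic Fokker-Planck equations as gradient flows of the free energy}, arXiv:2606.16315.

\bibitem{CKS} J.A.~Carrillo, D.~Koo and S.~Song, \emph{Conditional hypocoercivity for nonlinear kinetic Fokker-Planck equations}, arXiv:2607.26616.

\bibitem{DK1} B.E.J.~Dahlberg and C.E.~Kenig, \emph{Non-negative solutions of the porous medium equation}, Comm. Partial Differential Equations 9 (1984), 409--437.

\bibitem{DK2} B.E.J.~Dahlberg and C.E.~Kenig, \emph{Non-negative solutions to fast diffusions}, Rev. Mat. Iberoamericana 4 (1988), 11--29.

\bibitem{DiB} E.~DiBenedetto, \emph{Degenerate parabolic equations}, Springer, New York, 1993.

\bibitem{DNZ} H.~Dietert, L.~Niebel and R.~Zacher, \emph{Nonlinear kinetic diffusion equations with $p$-growth}, arXiv:2605.18521.

\bibitem{DL} R.J.~DiPerna and P.-L.~Lions, \emph{Global weak solutions of Vlasov-Maxwell systems}, Comm. Pure Appl. Math. 42 (1989), 729--757.

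\bibitem{GIMV} F.~Golse, C.~Imbert, C.~Mouhot and A.F.~Vasseur, \emph{Harnack inequality for kinetic Fokker-Planck equations with rough coefficients and application to the Landau equation}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 19 (2019), 253--295.

\bibitem{HWZ} Z.~Hao, Z.~Wu and X.~Zhang, \emph{Kinetic Fokker-Planck equations with nonlinear diffusion}, arXiv:2607.00458.

\bibitem{HP} M.A.~Herrero and M.~Pierre, \emph{The Cauchy problem for $u_t=\Delta u^m$ when $0<m<1$}, Trans. Amer. Math. Soc. 291 (1985), 145--158.

\bibitem{IS} C.~Imbert and L.~Silvestre, \emph{The weak Harnack inequality for the Boltzmann equation without cut-off}, J. Eur. Math. Soc. 22 (2020), 507--592.

\bibitem{KV} S.~Kamin and J.L.~V\'azquez, \emph{Fundamental solutions and asymptotic behaviour for the $p$-Laplacian equation}, Rev. Mat. Iberoamericana 4 (1988), 339--354.

\bibitem{KS} N.V.~Krylov and M.V.~Safonov, \emph{A certain property of solutions of parabolic equations with measurable coefficients}, Izv. Akad. Nauk SSSR Ser. Mat. 44 (1980), 161--175.

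\bibitem{Mat} P.~Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

\bibitem{OR} S.~Osher and J.~Ralston, \emph{$L^1$ stability of travelling waves with applications to convective porous media flow}, Comm. Pure Appl. Math. 35 (1982), 737--749.

\bibitem{PP} A.~Pascucci and S.~Polidoro, \emph{The Moser's iterative method for a class of ultraparabolic equations}, Commun. Contemp. Math. 6 (2004), 395--417.

\bibitem{Pie} M.~Pierre, \emph{Uniqueness of the solutions of $u_t-\Delta\varphi(u)=0$ with initial datum a measure}, Nonlinear Anal. 6 (1982), 175--187.

\bibitem{PQS} P.~Pol\'a\v cik, P.~Quittner and Ph.~Souplet, \emph{Singularity and decay estimates in superlinear problems via Liouville-type theorems, I}, Duke Math. J. 139 (2007), 555--579.

\bibitem{Pol} S.~Polidoro, \emph{Uniqueness and representation theorems for solutions of Kolmogorov-Fokker-Planck equations}, Rend. Mat. Appl. (7) 15 (1995), 535--560.

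\bibitem{Vaz} J.L.~V\'azquez, \emph{The porous medium equation. Mathematical theory}, Oxford University Press, 2007.

\bibitem{Wid} D.V.~Widder, \emph{Positive temperatures on an infinite rod}, Trans. Amer. Math. Soc. 55 (1944), 85--95.

\end{thebibliography}
\end{document}
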